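# Approximating the Min-Diameter Below Factor Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known approximation ratio for the min-diameter D of a digraph is 3, both in near-linear time and in any truly subquadratic time. Under SETH, no ratio below 2 is possible in truly subquadratic time. We close this gap with a (2+ε)-approximation for weighted digraphs in Õ(m√n/ε) time. We also give an Õ(m/ε)-time algorithm whose estimate D̂ ≤ D satisfies D ≤ min{3D̂, (2+ε)D̂+W}, where W is the largest edge weight. For unweighted digraphs we obtain ratio 7/3 in near-linear time. The methods extend to the min-radius, where they give a near-linear-time 3-approximation and answer a question of Kirkpatrick.

## 1. Introduction

Let G=(V,E) be a digraph with n ≥ 2 vertices, m ≥ n−1 edges and weights in {1,…,W}. The *min-distance* is d_min(u,v) = min{d(u,v), d(v,u)}. The *min-eccentricity* of v is e(v) = max_u d_min(u,v). The *min-diameter* is D = max_v e(v), and the *min-radius* is R = min_v e(v). The notation Õ hides factors polylogarithmic in nW.

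### Previous results

Abboud, Vassilevska Williams and Wang [1] introduced these parameters and gave a near-linear-time 2-approximation of D in DAGs. For general digraphs, the following was known.

- Dalirrooyfard et al. [7] gave a 3-approximation of D in Õ(m√n) time. For fixed ε and in the same time, they obtained ratio 3+ε for R and ratio 5+ε for all min-eccentricities (3+ε in unweighted graphs).
- Chechik and Zhang [4] gave near-linear-time constant-factor approximations of all three parameters, with ratio 4 for D and R.
- Kirkpatrick [8] gave a 3-approximation of D in Õ(m) time and asked whether the same is possible for R.

Under SETH, no O(m^{2−γ})-time algorithm with γ>0 approximates D within a constant below 2. This was shown in [1] for weighted graphs, and by Berger, Kaufmann and Vassilevska Williams [2] for unweighted graphs. The reduction in [2] separates D ≤ t+1 from D ≥ 2t+1 for arbitrarily large constants t, so it also applies when a constant additive error is allowed. Under the Hitting Set Conjecture, ratios below 2 are likewise impossible for R [1]. Matching upper bounds for the radius and the eccentricities were known only in DAGs [5].

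### New results

For 0<ε≤1 put

$$f_\varepsilon(x)=2x+\max\{\varepsilon x,\ \min\{W,x\}\}\ \le\ \min\{3x,\ (2+\varepsilon)x+W\}.$$

All our algorithms are Las Vegas, and the time bounds are in expectation. Restarting gives high-probability bounds at the cost of a factor O(log n).

**Theorem 1.** In O(ε⁻¹ m log² n log(nW)) time one can find two vertices whose min-distance D̂ satisfies D̂ ≤ D ≤ f_ε(D̂). In unweighted digraphs one can achieve D ≤ (7/3)D̂ in O(m log³ n) time.

**Theorem 2.** In weighted digraphs, D and R can be approximated within 2+ε in O(ε⁻¹ m√n log² n log(nW)) time. All min-eccentricities can be approximated within 2+ε with a further factor O(1/ε) in the time.

**Theorem 3.** In Õ(m/ε) time one can find a vertex v with e(v) ≤ f_ε(R). In particular, R can be 3-approximated in Õ(m) time.

| Problem (fixed ε) | Time | Previous ratio | This paper |
|---|---|---|---|
| D, unweighted | Õ(m) | 3 [8] | **7/3**; also **2+ε** with additive error 1 |
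| D, weights at most εD/3 | Õ(m) | 3 [8] | **2+ε** |
| D, arbitrary weights | Õ(m√n) | 3 [7, 8] | **2+ε** |
| R, arbitrary weights | Õ(m) | 4 [4] | **3** |
| R, arbitrary weights | Õ(m√n) | 3+ε [7] | **2+ε** |
| all e(v), arbitrary weights | Õ(m√n) | 5+ε [7] | **2+ε** |

Theorem 1 with ε=1 recovers the main theorem of [8]. By the lower bounds above, the leading constant 2 in all three theorems is conditionally optimal. We do not beat ratio 3 in near-linear time for graphs with edges of weight comparable to D. For those graphs, our improvement is Theorem 2.

### Ideas and credit

Kirkpatrick [8] classifies vertices into two types relative to a far-apart pair and observes that a short step cannot lead from the first type to the second. We build on that observation. Our new ingredient for Theorems 1 and 3 is that O(log n) shortest paths per strong component contain such a transition for all possible endpoints at once. Since they are shortest paths, local searches suffice to examine them, and no recursive padding is needed. We also use the "middle vertex" argument from the DAG algorithms of [1].

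For Theorem 2 we prune Dijkstra searches using short lists of sampled vertices. This device comes from algorithms for directed girth [3, 6]. We give a pruning rule suited to min-distances.

## 2. Preliminaries

Fix a threshold r>0 and a slack 0<δ≤r.

- Write u→v if d(u,v) ≤ r. In particular, u→u.
- Call u and v *related* if u→v or v→u.
- Write u⇒v if u→v but not v→u.
- Call z an *anchor* of s if d(s,z) ≤ r+δ and d(z,s) ≤ r+δ. This relation is symmetric.

The relation ⇒ is asymmetric. Hence, for q uniform in a nonempty set S,

$$\mathbb E\,|\{s\in S:q\Rightarrow s\}|\le |S|/2,\qquad \mathbb E\,|\{s\in S:s\Rightarrow q\}|\le |S|/2. \tag{1}$$

**Lemma 4.**

(a) If z is an anchor of s and is related to t, then d_min(s,t) ≤ 2r+δ.

(b) Suppose that s and t are both related to x and that d_min(s,t)>2r. Then either s⇒x and t⇒x, or x⇒s and x⇒t.

*Proof.* (a) If z→t, then d(s,t) ≤ (r+δ)+r. If t→z, then d(t,s) ≤ r+(r+δ).

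(b) Neither s→x→t nor t→x→s holds. If s→x, then x↛t, so t⇒x. This forces x↛s, so s⇒x. Otherwise x⇒s, which forces t↛x and hence x⇒t. ∎

**Threshold tests.** Let f be nondecreasing. A *diameter test* at an integer r≥1 either returns an unrelated pair or correctly asserts that D ≤ f(r). A *radius test* either correctly asserts that R>r or returns a vertex v with e(v) ≤ f(r). In both cases, call the first outcome *large* and the second *small*.

A large outcome at r=nW shows that the parameter is infinite. Otherwise, binary search with O(log(nW)) tests finds an r with a small outcome at r and a large outcome at r−1. A large outcome is trivially available at 0, and the outcomes need not be monotone.

For the diameter, we obtain a pair with min-distance D̂ ≥ r, and D ≤ f(r) ≤ f(D̂). For the radius, we obtain R ≥ r and a vertex v with e(v) ≤ f(r) ≤ f(R). It therefore suffices to design the tests.

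## 3. A sparse set of anchors

In Sections 3–5, set δ = max{εr, min{W,r}}, so that 2r+δ = f_ε(r). Delete all edges of weight greater than r. This preserves the relation → and can only increase distances. A valid test outcome for the new graph is therefore valid for the original graph.

Distances in these sections refer to the new graph. Every edge has weight at most δ, and r/δ ≤ 1/ε.

A *layering* is a surjection λ: V→{1,…,M} such that, for all vertices u,v and all integers j≥1,

$$\text{if } d(u,v)\le jr \text{, then } \lambda(v)\le\lambda(u)+j. \tag{2}$$

The sets λ⁻¹(i) are its *layers*.

**Lemma 5.** Let λ be a layering.

(a) A path of length at most jr with both ends in layers a,…,b stays in layers a−j,…,b+j.

(b) If x is related to both u and v, and λ(u)+2 ≤ λ(x) ≤ λ(v)−2, then d(v,u) ≤ 2r.

*Proof.* (a) If w lies on such a path from u to v, then (2) gives λ(v)−j ≤ λ(w) ≤ λ(u)+j.

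(b) By (2), u↛x and x↛v. Hence v→x→u. ∎

Let vol(A) = Σ_{v∈A}(1+deg v), where deg counts both incoming and outgoing edges. Dijkstra's algorithm on the subgraph induced by A takes O(vol(A) log n) time.

**Lemma 6.** In expected time O(m log² n) one can compute layerings λ₁, λ₂ and vertex sets Z₁, Z₂, X with the following properties.

1. For k=1,2, each layer of λ_k contains at most κ = O(ε⁻¹ log n) vertices of Z_k.
2. Each vertex of X comes with a vertex unrelated to it.
3. For each s∉X there are k∈{1,2} and z∈Z_k such that |λ_k(z)−λ_k(s)| ≤ 2, and z is either an anchor of s or unrelated to s.

*Proof.* Choose a root y in each strong component K. Paths between vertices of K stay in K, so all searches for K are run inside K. Compute the distances to and from y. Put into X every vertex of K that is unrelated to y.

We construct λ₁ and Z₁ so that property 3 holds for every s∈K∖X with s→y.

*The layering.* Divide K into layers according to ⌊d(y,v)/r⌋. The values that occur are consecutive, because edges have weight at most r. Order the components so that edges between components go from later ones to earlier ones. Number the layers consecutively, component by component, in increasing distance from the root.

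Within a component, (2) follows from the triangle inequality. A path between different components ends in a lower layer than it starts. Thus λ₁ is a layering.

*A dominating set.* Start with S=K, and repeat the following while S is nonempty.

- Draw q uniformly from S, and compute S′ = {s∈S : s⇒q}.
- If |S′| > 3|S|/4, discard the draw.
- Otherwise add q to a set Q_K, put the vertices of S unrelated to q into X, and replace S by S′.

By (1) and Markov's inequality, each draw is kept with probability at least 1/3. Hence |Q_K| = O(log n), and the expected number of searches is O(log n). A vertex s removed from S by q either satisfies q→s or is unrelated to q. So every s∈K∖X satisfies q→s for some q∈Q_K.

*Checkpoints.* For each q∈Q_K, take a shortest path from y to q. Set z₀=y. Until q is reached, let z_{i+1} be the last vertex of the path at distance at most δ from z_i. This always advances, because edges have weight at most δ. Put all these checkpoints into Z₁.

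By construction,

$$d(z_i,z_{i+1})\le\delta,\qquad d(y,z_{i+2})>d(y,z_i)+\delta.$$

Each path thus contributes at most 2⌈r/δ⌉ checkpoints to a layer. This proves property 1. The total expected time is O(m log² n).

*Property 3.* Let s∈K∖X satisfy s→y. Choose q∈Q_K with q→s. On the path from y to q, let i be the least index with z_i→s.

If i=0, then y is an anchor of s, and their layers differ by at most 1.

Suppose that i>0. Then d(z_{i−1},s) ≤ δ+r ≤ 2r, so λ₁(z_{i−1}) ≥ λ₁(s)−2. There are two cases.

- Suppose λ₁(z_{i−1}) ≤ λ₁(s)+2. Take z=z_{i−1}. If s→z, then z is an anchor of s. Otherwise z is unrelated to s, since z↛s by the minimality of i.
- Suppose λ₁(z_{i−1}) > λ₁(s)+2. We have λ₁(z₀) ≤ λ₁(s), and the layer increases by at most 1 from one checkpoint to the next. So some h<i has λ₁(z_h) = λ₁(s)+2. Then s↛z_h by (2), and z_h↛s by the minimality of i. Take z=z_h.

Every remaining vertex s∈K∖X satisfies y→s. For these vertices, repeat the construction in the reversed graph with the same roots, possibly enlarging X. This gives Z₂ and a layering λ′ of the reversed graph with M′ layers. Then λ₂ = M′+1−λ′ is a layering of the unreversed graph. Being related and being an anchor are both unaffected by reversal. ∎

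## 4. Min-diameter in near-linear time: proof of Theorem 1

### The general test

Let ν(i) be the largest integer such that 2^{ν(i)} divides i.

1. Apply Lemma 6. If X is nonempty, return an unrelated pair.
2. For k=1,2 and each z∈Z_k, check that z is related to every vertex within 5 layers of it in λ_k.
3. For k=1,2 and each layer i of λ_k, choose any vertex x_i in that layer. Check that x_i is related to every vertex within 2^{ν(i)}+1 layers of it.

If a check fails, return the unrelated pair. Otherwise assert that D ≤ 2r+δ.

By Lemma 5(a), each check is performed exactly by a forward and a backward Dijkstra search on its range of layers, extended by one layer on each side.

**Time.** Fix k. In step 2, a vertex lies in at most 13κ searched ranges. In step 3, the indices i with ν(i)=ν are spaced 2^{ν+1} apart, and their searched ranges have radius 2^ν+2. So a vertex lies in at most four ranges for each ν, and in O(log n) ranges overall. The test therefore takes expected time O(ε⁻¹ m log² n).

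**Correctness.** Suppose all checks pass, and let s,t∈V. Take k and z as given by Lemma 6 for s, and write λ=λ_k. By step 2, z is related to s. Hence z is an anchor of s.

If |λ(s)−λ(t)| ≤ 3, then step 2 also shows that z is related to t. Lemma 4(a) gives d_min(s,t) ≤ 2r+δ.

Otherwise, let a<b be the layers of s and t in increasing order, so that b−a ≥ 4. Choose i∈[a+2,b−2] maximizing ν=ν(i). Both i−2^ν and i+2^ν are divisible by 2^{ν+1}, so both lie outside [a+2,b−2]. Hence

$$i-a\le2^\nu+1\qquad\text{and}\qquad b-i\le2^\nu+1.$$

By step 3, x_i is related to both s and t. Lemma 5(b) gives d_min(s,t) ≤ 2r.

This is a diameter test for f_ε. The first statement of Theorem 1 follows by binary search.

### Unweighted graphs

If W=1 and r≥3, then f_{1/3}(r)=7r/3. It remains to give a test for r∈{1,2}. For these values we certify the stronger bound D ≤ 2r.

We recurse on vertex sets, starting with S=V and stopping when |S| ≤ 1. Draw x uniformly from S. For every v∈S, decide whether x→v and whether v→x in the whole graph.

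This takes O(vol(S)) time. Indeed, mark x and its out-neighbors. For r=1, we have x→v exactly when v is marked. For r=2, we have x→v exactly when v or an in-neighbor of v is marked. The other direction is symmetric.

If some v∈S is unrelated to x, return that pair. Otherwise form the sets {v∈S : v⇒x} and {v∈S : x⇒v}. If both have size at most 7|S|/8, recurse on both. If not, draw x again.

To bound the time, let N=|S|. Suppose that h>0 vertices of S each have more than 7N/8 successors in S under ⇒. Asymmetry gives

$$7hN/8<h(N-h)+h^2/2,$$

so h<N/4. The same bound holds for predecessors. Thus a draw is balanced with probability at least 1/2. The recursion has depth O(log n), and the sets at each depth are disjoint. The expected time is O(m log n).

Suppose that no pair is returned. By Lemma 4(b), two vertices at min-distance greater than 2r would always remain in the same subproblem. This is impossible, since the recursion ends with sets of size at most 1. Hence D ≤ 2r, which completes the proof of Theorem 1. ∎

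## 5. Min-radius in near-linear time: proof of Theorem 3

We keep the setting of Section 3 and apply Lemma 6. Put ρ=2r+δ ≤ 3r.

- A vertex z is *good* if e(z) ≤ ρ.
- A vertex c is a *center* if e(c) ≤ r.
- A member z of Z_k is *special* if it is an anchor of some center c with |λ_k(z)−λ_k(c)| ≤ 2.

Special vertices are good, by Lemma 4(a). If R ≤ r, then a center exists. It is related to every vertex, so Lemma 6 gives a special member of Z₁ or Z₂.

Partition each Z_k into at most 7κ classes, so that the layers of any two vertices in a class differ by at least 7. To do this, classify a vertex by its layer modulo 7 and by its rank among the members of Z_k in its layer.

We process each class separately, in passes. A pass either finds a good vertex or deletes some (possibly no) nonspecial vertices from the class. If every class becomes empty, we may assert that R>r.

**Cells.** Let z₁,…,z_N be the remaining vertices of a class, in layers a₁<…<a_N of the relevant layering. Partition V into *cells* V₁,…,V_N. The cell V_i consists of layers a_i−3,…,a_{i+1}−4, except that V₁ begins at the first layer and V_N ends at the last. Thus V_i contains every existing layer within 3 of a_i.

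**Lemma 7.** Suppose t∈V_j and d_min(z_i,t)>ρ. Then z_i is not special, and neither is any z_g with g strictly between i and j.

*Proof.* The vertex z_i is not good, so it is not special. Suppose z_g is special, with center c. The vertices z_i and t lie on opposite sides of V_g. Each is at least 4 layers from z_g, and hence at least 2 layers from c. Lemma 5(b) gives d_min(z_i,t) ≤ 2r, a contradiction. ∎

**A pass.** Form the cells and do the following.

1. Choose a uniformly random z_i and compute e(z_i). If z_i is good, return it.
2. Independently for each i, draw h_i∈{1,…,N} with Pr[h_i ≥ h]=1/h for 1≤h≤N. Find all vertices t with d_min(z_i,t)>ρ in the cells V_j with |j−i| ≤ h_i.
3. Delete all vertices of the class that Lemma 7 rules out using the pairs found.

By Lemma 5(a), step 2 only needs searches to and from z_i in the cells with |j−i| ≤ h_i+1. The expected number of indices i that search a given cell V_j is at most

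$$\sum_i \frac1{\max\{1,|i-j|-1\}}=O(\log n).$$

For step 3, only the farthest cell found on each side of z_i matters, so its cost is dominated by that of step 2. A pass therefore takes expected time O(m log² n).

**Progress.** If at least N/2 of the z_i are good, then step 1 succeeds with probability at least 1/2.

Otherwise, for each z_i that is not good, fix a vertex t with d_min(z_i,t)>ρ, and let V_j be its cell. Let I_i consist of i and the indices strictly between i and j. Then |I_i| = max{1,|i−j|}. If h_i ≥ |I_i|, then all vertices indexed by I_i are deleted. These events are independent and have probabilities 1/|I_i|.

For an index g, put

$$\mu_g=\sum_{i:\,g\in I_i}\frac1{|I_i|}.$$

Each z_i that is not good contributes 1 to Σ_g μ_g, so Σ_g μ_g ≥ N/2. Also, g∈I_i implies |I_i| ≥ |i−g|+1. Hence μ_g ≤ B, where B=2(1+ln n). The probability that z_g is deleted is at least

$$1-e^{-\mu_g}\ \ge\ \frac{\mu_g}{1+\mu_g}\ \ge\ \frac{\mu_g}{1+B}.$$

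Regard N as 0 once a good vertex is found. In both cases, a pass reduces N in expectation by at least N/(2+2B). The expected number of passes per class is therefore O(log² n).

Over all O(κ) classes, the radius test takes expected time O(ε⁻¹ m log⁵ n). Binary search proves Theorem 3. ∎

## 6. Ratio 2+ε for arbitrary weights: proof of Theorem 2

We now work in the original graph. This section uses only Section 2.

**Proposition 8.** Let r and J be positive integers, and let δ=r/J. In expected time O(J m√n log² n), one can accept or reject every vertex so that:

- each rejected vertex comes with a vertex unrelated to it;
- each accepted vertex s satisfies e(s) ≤ 2r+δ.

### The algorithm

We maintain the set C of vertices not yet rejected and a set U of pending targets. Initially C=U=V. The invariant is

$$d_{\min}(s,t)\le2r+\delta\qquad\text{for all }s\in C,\ t\notin U. \tag{3}$$

To *probe* v means to compute all distances to and from v, and to reject every vertex of C unrelated to v.

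Put k=⌈√n⌉ and ℓ=⌈log₂ n⌉. Repeat the following round until U is empty, and then accept the vertices of C.

**Step 1: sample targets.** Probe 2k independent uniform vertices of U. Let C₀ be the set C after these probes.

**Step 2: sample pivots.** Draw q₁,…,q_k independently and uniformly from V. The draws that lie in C₀ are the *pivots*. Probe them. Let U′ be the set of vertices of U related to every pivot. Every vertex of C∪U′ is now related to every pivot.

**Step 3: group the vertices.** The *signature* of v records, for each pivot q, whether v→q and whether q→v. Group the vertices by signature. Call t∈U′ *open* if no pivot is an anchor of t.

**Step 4: build lists.** For each w∈V and j∈{0,…,J}, start with an empty list L(w,j) and scan the pivots in the order drawn. Append q if

$$d(q,w)\le j\delta\quad\text{and}\quad q'\Rightarrow q\ \text{ for every }q'\text{ already in the list}.$$

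Stop if the list reaches ℓ entries.

**Step 5: run pruned searches.** From each s∈C, run Dijkstra's algorithm up to label r, with the following change. When w is extracted with label a, put j=⌈a/δ⌉.

- If s→q for some q∈L(w,j), discard w for the rest of this search, without relaxing its edges.
- Otherwise declare w *reached* and relax its outgoing edges.

Also perform Steps 4 and 5 in the reversed graph, with the same pivots.

**Step 6: compare.** For each s∈C, scan the open vertices that have the same signature as s. On finding one, t, that neither search from s reached, reject s with witness t and stop the scan. Finally, replace U by U∖U′.

Every distance comparison in Steps 3 and 4, and every pruning test in Step 5, involves a pivot. Each therefore takes constant time using the distances from Step 2.

### Correctness

**Lemma 9.** Let s∈C, and let t be an open vertex with the same signature as s. If s and t are related, then one of the two searches from s reaches t.

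*Proof.* By symmetry under reversal, assume s→t. We show by induction along a shortest path from s to t that each vertex w on it is reached with label d(s,w).

Labels are lengths of actual paths. If w≠s, then its predecessor is reached with its exact distance. So in all cases w is extracted with label d(s,w) ≤ r.

Suppose that w is discarded because of q∈L(w,j). Then s→q, and equality of signatures gives t→q. Moreover,

$$d(q,t)\le j\delta+d(w,t)\le d(s,w)+\delta+d(w,t)=d(s,t)+\delta\le r+\delta.$$

Thus q is an anchor of t, contrary to t being open. ∎

By Lemma 9, every rejection in Step 6 has a valid witness. To verify (3), let s survive the round and let t∈U′. There are three cases.

- If t is not open, then it has an anchor among the pivots. That pivot is related to s, so Lemma 4(a) gives d_min(s,t) ≤ 2r+δ.
- If the signatures of s and t differ at some pivot, then Lemma 4(b) gives d_min(s,t) ≤ 2r.
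- Otherwise, since s survived Step 6, a search from s reached t. Hence d_min(s,t) ≤ r.

### The cost of a round

Condition on everything through Step 1. Define

$$S(w,j)=\{s\in C_0:\ d(s,w)\le j\delta,\ \text{ and } q\Rightarrow s\text{ for all }q\in L(w,j)\}.$$

Suppose that the forward search from s reaches w, using index j. Then d(s,w) ≤ jδ, and s↛q for all q∈L(w,j). Since s is related to every pivot, we have s∈S(w,j).

**Lemma 10.** For every w and j, we have 𝔼|S(w,j)| ≤ 2n/(k+2)+1.

*Proof.* First consider the list process without the limit of ℓ entries. Let S_i be the corresponding set after the first i draws of Step 2. Thus S₀={s∈C₀ : d(s,w) ≤ jδ}.

The draw q_{i+1} is appended exactly when it lies in S_i. In that case it is uniform in S_i, and S_{i+1}={s∈S_i : q_{i+1}⇒s}. Otherwise S_{i+1}=S_i. By (1),

$$\mathbb E\big[\,|S_{i+1}|\ \big|\ S_i\big]\le |S_i|-\frac{|S_i|^2}{2n}.$$

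Put x_i=𝔼|S_i|/n. Jensen's inequality gives x_{i+1} ≤ x_i−x_i²/2. The function x−x²/2 is increasing on [0,1], and

$$\frac2{i+2}-\frac2{(i+2)^2}\le\frac2{i+3}.$$

Since x₀≤1, induction gives x_k ≤ 2/(k+2).

Next, let Y_a be the size of the set just after the a-th append, with Y_a=0 if there is no such append and Y₀=|S₀|. Each appended vertex is uniform in the current set, so (1) gives 𝔼Y_{a+1} ≤ 𝔼Y_a/2. Hence 𝔼Y_ℓ ≤ n2^{−ℓ} ≤ 1.

The actual list is the unlimited list truncated to ℓ entries. So |S(w,j)| equals either |S_k| or Y_ℓ, and is at most their sum. ∎

The expected number of edge relaxations in all forward searches is therefore at most

$$\sum_w \operatorname{outdeg}(w)\sum_{j=0}^{J}\mathbb E|S(w,j)|=O(Jm\sqrt n).$$

The same bound holds for the reverse searches. Every extraction other than that of a source can be charged to a relaxation. A heap operation or a list test costs O(log n). Thus Step 5 takes expected time O(Jm√n log n).

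The other steps fit within this bound:

- Steps 1 and 2 take O(km log n) time.
- Step 3 takes O(nk) time by radix sorting.
- Step 4 takes O(nJkℓ) time.
- In Step 6, every vertex scanned for s, except possibly the last, was reached by a search from s.

### The number of rounds

Fix the state at the start of a round. For s∈C, let p_s be the fraction of U that is unrelated to s. Then Pr[s∈C₀]=(1−p_s)^{2k}. Independently, s is drawn k/n times in expectation in Step 2.

A target remains pending only if it is unrelated to some pivot. Using p(1−p)^{2k} ≤ 1/(2k), we obtain

$$\mathbb E|U\setminus U'|\ \le\ |U|\sum_{s\in C}\frac kn\,p_s(1-p_s)^{2k}\ \le\ \frac{|U|}2.$$

The probability that more than i rounds occur is therefore at most n2^{−i}. So the expected number of rounds is O(log n). The bound on the expected cost of a round holds for every preceding history. This proves Proposition 8. ∎

### Completing the proof of Theorem 2

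With J=⌈1/ε⌉, Proposition 8 gives both threshold tests for f(r)=(2+ε)r.

- For the diameter, either some vertex is rejected, which gives an unrelated pair, or all are accepted and D ≤ f(r).
- For the radius, either some vertex v is accepted and e(v) ≤ f(r), or all are rejected and R>r.

Binary search proves the claims about D and R.

For all min-eccentricities, put η=ε/4 and J=⌈1/η⌉. Define r₀=0 and r_i=⌊(1+η)(r_{i−1}+1)⌋. Apply Proposition 8 at r₁, r₂, … up to the first threshold that is at least nW. Since r_i+1>(1+η)(r_{i−1}+1), there are O(ε⁻¹ log(nW)) thresholds.

A vertex that is never accepted has infinite min-eccentricity. Otherwise, let r_i be the first threshold at which v is accepted, and output ê(v)=r_{i−1}+1. Distances are integers and e(v)≥1, so

$$\hat e(v)\le e(v)\le(2+\eta)r_i\le(2+\eta)(1+\eta)\,\hat e(v)\le(2+\varepsilon)\,\hat e(v).$$

This completes the proof of Theorem 2. ∎

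## References

1. A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016. arXiv:1506.01799.
2. A. Berger, J. Kaufmann, V. Vassilevska Williams. Approximating min-diameter: standard and bichromatic. ESA 2023. arXiv:2308.08674.
3. S. Chechik, Y. P. Liu, O. Rotem, A. Sidford. Constant girth approximation for directed graphs in subquadratic time. STOC 2020. arXiv:1907.10779.
4. S. Chechik, T. Zhang. Constant approximation of min-distances in near-linear time. FOCS 2022.
5. M. Dalirrooyfard, J. Kaufmann. Approximation algorithms for min-distance problems in DAGs. ICALP 2021. arXiv:2106.02120.
6. M. Dalirrooyfard, V. Vassilevska Williams. Conditionally optimal approximation algorithms for the girth of a directed graph. ICALP 2020. arXiv:2004.11445.
7. M. Dalirrooyfard, V. Vassilevska Williams, N. Vyas, N. Wein, Y. Xu, Y. Yu. Approximation algorithms for min-distance problems. ICALP 2019. arXiv:1904.11606.
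8. Y. Kirkpatrick. Improved approximation of min-distances in near-linear time. arXiv:2607.09588, 2026.
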